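\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hf}{\tfrac12}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}

\title{\bf Form factors of the $SU(2)$ invariant massive\\
Thirring model with nondiagonal boundary reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $SU(2)$ invariant massive Thirring model on a half line is studied
with two reflection matrices which need not commute. In the regime
without boundary bound states, all solutions of the form factor
equations, including the annihilation pole condition, are obtained for
every number of particles. They are finite sums of convergent series,
labelled by sequences of symmetric functions with
$Q_n(t^{-1},t,t_3,\dots,t_n)=Q_{n-2}(t_3,\dots,t_n)$.
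Every solution for diagonal reflection is shown to be a limit of these.
\end{abstract}

\section{Introduction}

The form factors of a massive integrable field theory obey a system of
functional equations, whose solutions are expected to describe its
local fields \cite{Sm}. In the presence of an integrable boundary
\cite{GZ} the corresponding equations were given in \cite{JKKMW,BPT}.
Lesage and Saleur \cite{LS} and Bajnok and Holl\'o \cite{BH} extended
them to operators which change the boundary condition. Two reflection
matrices then appear, one for the in-states and one for the out-states.
These authors solved the equations for models with a scalar $S$-matrix.

When the $S$-matrix is not diagonal, the main tool has been
bosonization \cite{L}. It gave integral formulae for the sine-Gordon
model \cite{HSWY}, for the $SU(2)$ invariant Thirring model in the work
of Furutsu, Kojima and Quano \cite{FKQ}, and later for the $SU(n)$ and
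Smirnov--Fateev models \cite{Ko,La}. In all these papers the reflection
matrix is diagonal. For the XXZ chain a triangular one was treated in
\cite{BK}. If the conditions on poles are dropped, what remains is the
boundary quantum Knizhnik--Zamolodchikov equation. In the trigonometric
case with $|q|<1$ it has bases of integral solutions for diagonal
reflection \cite{RSV}, and power series and polynomial solutions for
more general reflection \cite{St,SV}. In the rational case Takeyama
\cite{T} found a compatible differential equation, and integral
solutions for special boundary parameters. These results do not concern
the annihilation pole, which ties different particle numbers together.

The nondiagonal problem for the Thirring model was proposed at the end
of \cite{FKQ}. A single reflection matrix can be diagonalized by the
global symmetry. The problem thus becomes new when the two reflection
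matrices are diagonal along different axes. No component of the isospin
is then conserved.

In this paper we solve this problem for any angle between the axes and
any two boundary parameters with positive real parts. For nonparallel
axes, formula (\ref{main}) gives every solution exactly once
(Theorem 1). The formula contains no integral, and the set of labels
does not depend on the angle or on the boundary parameters. For parallel
or antiparallel axes, which includes the setting of \cite{FKQ}, every
solution of definite isospin component is a limit of the same formula
(Theorem 2). To our knowledge neither the existence in the first case
nor the completeness in either case was known.

Our starting point is the differential equation of \cite{T}, whose
variable is the angle. We combine its series solutions as Heckman and
Opdam combined Harish-Chandra series with the $c$-function \cite{HO,O}.
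For the equations without boundary, a labelling of solutions by Laurent
polynomials was given by Tarasov and Varchenko \cite{TV}. The main new
point here is that in this basis the annihilation pole condition, with
its two matrix valued terms, reduces to one scalar recursion.

The plan is the following. Section 2 states the equations and removes
their scalar factors. Section 3 constructs the series and finds all
solutions for a fixed number of particles. Section 4 imposes the
annihilation pole condition and treats the diagonal limit.

\section{Formulation of the problem}

\subsection{The model}

We measure rapidities by $z=\beta/2\pi i$. Let $V=\C v_+\oplus\C v_-$,
let $P$ be the permutation of $V\otimes V$, and put
$C=v_+\otimes v_--v_-\otimes v_+$. The bulk $S$-matrix, multiplied by
$P$, is
\begin{equation}
\check S(z)=S_0(z)\frac{\hf-zP}{\hf-z},\qquad
S_0(z)=\frac{\Gamma(\hf+z)\Gamma(-z)}{\Gamma(\hf-z)\Gamma(z)}.
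\end{equation}
For a traceless matrix $\sigma$ with $\sigma^2=1$ the reflection matrix
is
\begin{equation}
K(z|\nu,\sigma)=\rho_\nu(z)\frac{\nu-z\sigma}{\nu-z},\qquad
\rho_\nu(z)=
\frac{\Gamma(\nu+z)\Gamma(\nu+\hf-z)\Gamma(\frac14+z)\Gamma(-z)}
{\Gamma(\nu-z)\Gamma(\nu+\hf+z)\Gamma(\frac14-z)\Gamma(z)}.
\end{equation}
For $\sigma=\mathrm{diag}(1,-1)$ this is the matrix of \cite{FKQ}, with
$\mu=-2\pi i\nu$. We take $(\nu,\sigma)$ for the in-states and
$(\nu',\sigma')$ for the out-states. Charge conjugation turns $\sigma'$
into $\tau=-\sigma'$, and we write
$$
K(z)=K(z|\nu,\sigma),\qquad \bar K(z)=K(z|\nu',\tau).
$$
Throughout the paper
\begin{equation}
\re\nu>0,\qquad \re\nu'>0. \label{range}
\end{equation}
The reflection matrices then have no pole for
$0\le\mathrm{Im}\,\beta\le\pi$, and they vanish at $\beta=\pi i/2$.
So there are neither boundary bound state poles nor boundary kinematical
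poles \cite{BPT,BH}.

\subsection{The form factor equations}

For $z=(z_1,\dots,z_n)$, let $s_0$ replace $z_1$ by $1-z_1$, let $s_i$
$(0<i<n)$ exchange $z_i$ and $z_{i+1}$, and let $s_n$ replace $z_n$ by
$-z_n$. We set
$$
\mathcal A=\{\hf\ge\re z_1\ge\dots\ge\re z_n\ge0\},\quad
\Pi=\{z_1=z_2+\hf\},\quad
D_n=\prod_{i<j}(\cosh\beta_i+\cosh\beta_j).
$$
Subscripts on matrices indicate tensor factors, and $\check S_i$ acts on
the factors $i,i+1$. By a \emph{solution} we mean a sequence of
meromorphic functions $F_n:\C^n\to V^{\otimes n}$ $(n\ge0)$ such that
\begin{gather}
\begin{aligned}
F_n(z)&=\check S_i(z_i-z_{i+1})F_n(s_iz)\qquad(0<i<n),\\
F_n(z)&=K_n(z_n)F_n(s_nz)=\bar K_1(\hf-z_1)F_n(s_0z),
\end{aligned}\label{ax1}\\
D_nF_n\ \text{ is holomorphic in a neighbourhood of }\mathcal A,
\label{ax2}\\
\Res_{\beta_1=\beta_2+\pi i}F_n
=g\,(1-U(z))\,C\otimes F_{n-2}(z_3,\dots,z_n)\qquad(n\ge2).
\label{ax3}
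\end{gather}
Here $g\neq0$ fixes the normalization of states, and
\begin{equation}
\begin{split}
U(z)={}&\bar K_1(\hf-z_1)\,
\check S_2(z_2-z_3)\cdots\check S_{n-1}(z_2-z_n)\\
&\times K_n(z_2)\,\check S_{n-1}(z_n+z_2)\cdots\check S_2(z_3+z_2).
\end{split}
\end{equation}
These are the equations of \cite{LS,BH} written for matrices. For
$(\nu',\sigma')=(\nu,\sigma)$ diagonal, (\ref{ax1}) expresses the
exchange and boundary state relations used in \cite{FKQ}.

\subsection{Scalar factors}

Let $G$ be the Barnes function. It is entire, vanishes only at
$0,-1,\dots$, and satisfies $G(u+1)=\Gamma(u)G(u)$, $G(1)=1$. Put
$$
b_a(u)=G(a+u)G(a+1-u),\qquad \zeta_a=\frac{b_a}{b_{a+1/2}},\qquad
\zeta=\zeta_0,\qquad r_\nu=\frac{b_0}{b_{1/4}\,\zeta_\nu}.
$$
These functions are invariant under $u\to1-u$. From
$b_a(u)/b_a(-u)=\Gamma(a-u)/\Gamma(a+u)$ we get
$\zeta(u)=S_0(u)\zeta(-u)$ and $r_\nu(u)=\rho_\nu(u)r_\nu(-u)$.
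As in \cite{BH} we write
\begin{equation}
F_n=M_n\Psi_n,\qquad
M_n=\prod_j r_\nu(z_j)r_{\nu'}(\hf-z_j)
\prod_{i<j}\zeta(z_i-z_j)\zeta(z_i+z_j).
\end{equation}
Two identities will be needed:
\begin{gather}
\zeta_a(u)\zeta_a(u+\hf)=\frac1{\Gamma(a+u)\Gamma(a+\hf-u)},
\label{zz}\\
M_2(u+\hf,u)=\frac{G(\hf)^2}{2^{5/4}\sqrt\pi}\,
\frac{\Gamma(\nu+u)\Gamma(\nu+\hf-u)\Gamma(\nu'-u)\Gamma(\nu'+\hf+u)}
{\Gamma(2u)\Gamma(-2u)}. \label{M2}
\end{gather}
The first follows from the recursion for $G$, and it gives the four
Gamma functions in the numerator of the second. For the rest we use the
duplication formula \cite{Ba}
$$
\Lambda(u):=G(u)G(u+\hf)^2G(u+1)=\mathrm{const}\cdot2^{3u-2u^2}\pi^uG(2u).
$$
Since $b_a(u)b_a(u+\hf)b_a(-u)b_a(\hf-u)=\Lambda(a+u)\Lambda(a-u)$, the
four factors $b_0/b_{1/4}$ contribute
$$
2^{-5/4}\pi^{-1/2}\,\frac{G(2u)G(-2u)}{G(\hf+2u)G(\hf-2u)}.
$$
Multiplying by $\zeta(2u+\hf)$ and $\zeta(\hf)=G(\hf)^2$ we obtain
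(\ref{M2}).

\subsection{Action of the affine Weyl group}

The maps $s_0,\dots,s_n$ generate the group $W$ of signed permutations
and integer translations. Its reflection hyperplanes,
$z_i\pm z_j\in\Z$ and $2z_j\in\Z$, will be called \emph{mirrors}. Let us
introduce the following data:
$$
\begin{array}{c|cccc}
&\alpha_i&k_i&X_i&Y_i\\ \hline
i=0&\hf-z_1&\nu'&\tau_1&-h_1\\
0<i<n&z_i-z_{i+1}&\hf&P_{i,i+1}&\hf(h_i-h_{i+1})\\
i=n&z_n&\nu&\sigma_n&h_n
\end{array}
$$
The last column, where $hv_\pm=\pm v_\pm$, is for section 3. Put
\begin{equation}
R_i(u)=\frac{k_i+uX_i}{k_i+u},\qquad
(s_i*\Psi)(z)=R_i(-\alpha_i(z))\Psi(s_iz).
\end{equation}
By unitarity, the Yang--Baxter equation and the reflection equation,
this is an action of $W$ on meromorphic functions \cite{Ch,T}.
Equations (\ref{ax1}) say that $\Psi_n$ is \emph{invariant} under it.

A reduced word for $w\in W$ gives
\begin{equation}
(w*\Psi)(wz)=T_w(z)\Psi(z), \label{Tw}
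\end{equation}
where $T_w$ is a product of matrices $R_i(\alpha(z))$ and each $\alpha$
is a positive affine root. Such roots have $\re\alpha\ge0$ on
$\mathcal A$. By (\ref{range}) all the $T_w$ are holomorphic in a common
neighbourhood of $\mathcal A$. Note also that $W\mathcal A=\C^n$. We
draw two consequences.

\medskip\noindent
{\bf(A)} \emph{An invariant function which has near $\mathcal A$ at most
simple poles along mirrors, and no other poles, is entire.}

\medskip
At a generic point of the wall $\alpha_i=0$ of $\mathcal A$ we have
$\Psi(s_iz)=R_i(\alpha_i)\Psi(z)$ with $R_i(0)=1$. As $s_i$ fixes the
wall and reverses $\alpha_i$, the residue there vanishes. By (\ref{Tw})
the polar set in $\C^n$ is a union of mirrors. Every mirror contains the
image under $W$ of a generic point of a wall, where $\Psi$ is
holomorphic by (\ref{Tw}). Hence the polar set is empty.

\medskip\noindent
{\bf(B)} \emph{If $\Psi$ is invariant, $D_n\Psi$ is entire and $\Psi$
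has no pole along $\Pi$, then $\Psi$ is entire.}

\medskip
Indeed the components of $D_n=0$ are the hyperplanes $w\Pi$. The
function $\Psi$ is holomorphic at a generic point $z$ of
$\Pi\cap\mathcal A$, hence at $wz\in w\Pi$.

Near $\mathcal A$ the function $M_n$ is holomorphic, and its only zeros
are simple zeros along mirrors. Also $D_n(wz)=D_n(z)$. By (A), therefore,
\emph{conditions (\ref{ax1}) and (\ref{ax2}) hold if and only if
$D_n\Psi_n$ is entire and invariant.}

\section{Series solutions}

In this section we determine the entire invariant functions when
$\mathrm{tr}\,\sigma\sigma'\neq\pm2$. Then $\tau\sigma$ has eigenvalues
$x,x^{-1}$ with $x\ne\pm1$. Take an eigenvector for $x$ as $v_+$, put
$v_-=\sigma v_+$, and rescale both so that $C$ is unchanged. In this
basis
\begin{equation}
\sigma=e+f,\qquad \tau=xe+x^{-1}f,\qquad
x+x^{-1}=-\mathrm{tr}\,\sigma\sigma', \label{normal}
\end{equation}
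where $ev_-=v_+$, $fv_+=v_-$ and $ev_+=fv_-=0$. If $\sigma,\sigma'$ are
Hermitian and their axes make the angle $\vartheta$, then
$x=-e^{i\vartheta}$. We now let $x$ vary on the universal cover of
$\C\setminus\{0,\pm1\}$, starting from the interval $0<x<1$.

\subsection{The differential equation}

Put $\gamma=x^{-1}-x$ and consider
\begin{gather}
x\partial_x\Psi=L\Psi,\qquad L(x|z)=\sum_jz_jh_j-\frac2\gamma H,
\label{ode}\\
H=\nu\sum_j\tau_j+\nu'\sum_j\sigma_j+\frac12\sum_{i<j}\tau_i\sigma_j
+\frac n8(x+x^{-1}).\nonumber
\end{gather}
Up to conventions and the scalar term, this is the equation of \cite{T}
for a two dimensional $V$.

Let us check that $x\partial_x-L$ commutes with the action of $W$. We
have $[\sigma,\tau]=\gamma h$ and
$[P,\tau\otimes\sigma]=\hf\gamma(h_1-h_2)$, so that
$$
[X_i,H]=k_i\gamma Y_i,\qquad X_iY_i=-Y_iX_i\qquad(0\le i\le n).
$$
Write $x\partial_x-L=E_i-\alpha_iY_i+2H/\gamma$. The operator $E_i$ is
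unchanged by $z\to s_iz$ and commutes with $X_i$. For $i=0$ this uses
$[x\partial_x-\hf h,\tau]=0$. The claim now follows from
$$
(k_i+\alpha_iX_i)(-\alpha_iY_i+2H/\gamma)
=(\alpha_iY_i+2H/\gamma)(k_i+\alpha_iX_i),
$$
which is a consequence of the two relations above.

The scalar term in $H$ is chosen so that
\begin{equation}
L^{(n)}(x|z)\,(C\otimes v)=C\otimes L^{(n-2)}(x|z_3,\dots,z_n)\,v
\qquad(z\in\Pi). \label{red}
\end{equation}
To see this, note that $(a_1+a_2)C=0$ for traceless $a$. Hence
$\tau_1\sigma_2C=-\tau_1\sigma_1C=\hf(\gamma h_1-x-x^{-1})C$, and
$H^{(n)}(C\otimes v)=C\otimes H^{(n-2)}v+\frac14\gamma\,h_1C\otimes v$.
In $L$ the last term cancels $(z_1h_1+z_2h_2)C=\hf h_1C$.

\subsection{Construction of the series}

Put $\Sigma=\sum_j\sigma_j$. Then $L=\sum_{l\ge0}L_lx^l$ with
\begin{gather*}
L_0=\sum_j(z_jh_j-2\nu f_j)-\sum_{i<j}f_i\sigma_j-\frac n4,\\
L_l=-2\nu'\Sigma\quad(l\text{ odd}),\qquad
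L_l=-2\nu\Sigma-\hf\Sigma^2\quad(l>0\text{ even}).
\end{gather*}
The matrix $L_0$ is triangular in the lexicographic order, and its
off-diagonal part does not depend on $z$. Its diagonal entries are
$\lambda+2z_J$ for $J\subset\{1,\dots,n\}$, where
$$
\lambda(z)=-\sum_jz_j-\frac n4,\qquad z_J=\sum_{j\in J}z_j.
$$
The vector $\Omega=v_-^{\otimes n}$ has the eigenvalue $\lambda$. We
define a solution of (\ref{ode}) by
\begin{equation}
\Phi(x|z)=x^{\lambda}\sum_{m\ge0}\varphi_mx^m,\qquad\varphi_0=\Omega,
\qquad(\lambda+m-L_0)\varphi_m=\sum_{l=1}^mL_l\varphi_{m-l}.
\label{Phi}
\end{equation}
The determinant of $\lambda+m-L_0$ is $\prod_J(m-2z_J)$. Suppose that
$\re z$ is bounded and $z$ keeps a fixed distance from the hyperplanes
$2z_J\in\Z_{>0}$. Then $\|(\lambda+m-L_0)^{-1}\|=O(1/m)$, whence
\begin{equation}
\|\varphi_m\|\le\frac{B}{m}\sum_{l<m}\|\varphi_l\|,\qquad
\|\varphi_m\|=O(m^B), \label{bound}
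\end{equation}
uniformly in $z$. So the series converges for $|x|<1$. It is meromorphic
in $z$, with at most simple poles on $2z_J\in\Z_{>0}$, and (\ref{ode})
continues it to all $x$. In particular $x^{-\lambda}\Phi$ is holomorphic
in the plane cut along $(-\infty,-1]\cup[1,\infty)$. After the
substitution $x=2\xi/(1+\xi^2)$ its Taylor series converges for
$|\xi|<1$, which covers all real angles $0<\vartheta<\pi$.

We shall often use the following uniqueness. A solution
$x^\rho\sum_{m\ge0}\psi_mx^m$ is determined by $\psi_0$ if none of
$\rho+1,\rho+2,\dots$ is an eigenvalue of $L_0$.

Now set
\begin{equation}
\Theta=c\,\Phi,\qquad
c(z)=\prod_j\frac{\Gamma(z_j)\Gamma(z_j+\hf)}
{\Gamma(z_j+\nu)\Gamma(z_j+\hf+\nu')}
\prod_{i<j}\frac{\Gamma(z_i+z_j)}{\Gamma(z_i+z_j+\hf)}.
\label{c}
\end{equation}
Let us prove that $\Theta$ is invariant under the subgroup
$W'\subset W$ of permutations and translations. For $0<i<n$ we have
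$R_i\Omega=\Omega$, so $s_i*\Phi=\Phi$ by uniqueness. The remaining
generator of $W'$ is $\omega=s_0s_1\cdots s_n$, with
$\omega z=(z_n+1,z_1,\dots,z_{n-1})$. We find
\begin{gather*}
T_\omega=R_0(z_n+\hf)R_1(z_1+z_n)\cdots R_{n-1}(z_{n-1}+z_n)R_n(z_n)
=\frac{c(\omega z)}{c(z)}\,\widetilde T,\\
\widetilde T=\Bigl(X_0+\frac{k_0}{z_n+\hf}\Bigr)
\Bigl(X_1+\frac{k_1}{z_1+z_n}\Bigr)\cdots
\Bigl(X_{n-1}+\frac{k_{n-1}}{z_{n-1}+z_n}\Bigr)
\Bigl(X_n+\frac{k_n}{z_n}\Bigr).
\end{gather*}
The only term of order $x^{-1}$ in $\widetilde T\Omega$ is
$x^{-1}f_1X_1\cdots X_n\Omega=x^{-1}\Omega$. As
$\lambda(\omega z)=\lambda(z)-1$, uniqueness gives
\begin{equation}
\Phi(\omega z)=\widetilde T(z)\Phi(z), \label{shift}
\end{equation}
that is, $\omega*\Theta=\Theta$.

The function $\Phi$ is holomorphic where all $\re z_j<0$, and $\omega^n$
is the translation by $(1,\dots,1)$. Iterating (\ref{shift}) we see that
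$\Phi$ has poles only on mirrors. They are thus at most simple poles on
$z_i+z_j\in\Z_{>0}$ and $2z_j\in\Z_{>0}$.

For $J\subset\{1,\dots,n\}$ define $\Theta_J$ by
$\Theta_\emptyset=\Theta$ and, with $j=\max J$,
\begin{equation}
\begin{split}
\Theta_J(z)={}&R_j(z_{j+1}-z_j)\cdots R_{n-1}(z_n-z_j)R_n(-z_j)\\
&\times\Theta_{J\setminus\{j\}}(z_1,\dots,z_{j-1},z_{j+1},\dots,z_n,-z_j).
\end{split}\label{ThJ}
\end{equation}
Let $z^J$ consist of the $z_i$ $(i\notin J)$ in increasing order of $i$,
followed by the $-z_j$ $(j\in J)$ in decreasing order of $j$. Then
$\Theta_J=w_J*\Theta$ with $w_J^{-1}z=z^J$, and the $w_J$ represent the
$2^n$ cosets of $W/W'$. Hence $W$ permutes the $\Theta_J$.

Thus $\Theta_J(z)$ is a product of matrices $R_i$ applied to
$\Theta(z^J)$. Their denominators are distinct factors of the forms
$\hf+z^J_a+z^J_b$ and $\nu+z^J_a$, and each is cancelled by a zero of
$c(z^J)$. The poles of $c$ are simple and lie on $z_i+z_j\in\Z_{\le0}$
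and $2z_j\in\Z_{\le0}$, so they differ from those of $\Phi$.
Consequently \emph{$\Theta_J$ has at most simple poles along mirrors and
no other poles.} Its leading exponent in $x$ is $\lambda+2z_J$. For
generic $z$ the $\Theta_J$ therefore form a basis of solutions of
(\ref{ode}), and a basis of $V^{\otimes n}$ at each $x$.

\subsection{Entire invariant functions}

Fix $x$. Expanding in the basis just found, we see that the invariant
meromorphic functions are exactly
\begin{equation}
\Psi[p]=\sum_Jp(z^J)\,\Theta_J(x|z), \label{Psi}
\end{equation}
where $p$ is meromorphic, symmetric and of period $1$ in each variable.
The function $p$ is unique. We say that an entire function has
\emph{exponential growth} if it is $O(e^{B|z|})$, for some $B$, on every
tube with bounded $\re z$.

\medskip\noindent
{\bf(C)} \emph{$\Psi[p]$ is entire if and only if $p$ is entire. It has
exponential growth if and only if $p$ is a Laurent polynomial in the
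$e^{\beta_j}$.}

\medskip
If $p$ is entire, so is $\Psi[p]$ by (A). Conversely let $\Psi[p]$ be
entire at one value of $x$. It solves (\ref{ode}), so it is entire at
every $x$. Passing from one value of $x$ to another changes its norm by
at most a factor $e^{B(1+|z|)}$.

Suppose that all $\re z_j\ge\delta>0$. Expand $e^{-s(L_0-\lambda)}$ in
the off-diagonal part of $L_0$. Each entry is then a finite sum, with
coefficients independent of $z$, of convolutions of functions
$e^{-2sz_J}$ with distinct $J$. These functions are bounded by $1$ on
$s\ge0$, and for $J\ne\emptyset$ their $L^1$ norm is at most
$1/(2\delta)$. Hence $x^{L_0-\lambda}$ is bounded for $0<x\le1$,
uniformly in $z$. Since $L-L_0=O(x)$ does not depend on $z$, Gronwall's
inequality gives
$$
\|x^{-\lambda}\Psi[p](x|z)\|\le B\,\|2^{\lambda}\Psi[p](\hf|z)\|
\qquad(0<x\le\hf).
$$
For generic $z$ the vector on the left tends to $p(z)c(z)\Omega$ as
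$x\to0$. So $pc$ is locally bounded, hence holomorphic, where all
$\re z_j>0$. There $c$ has no zeros, and by periodicity $p$ is entire.
If $\Psi[p]$ has exponential growth, the same inequality and Stirling's
formula bound $p$ exponentially on $1\le\re z_j\le2$. Its Fourier series
is then finite.

Finally let $p$ be a Laurent polynomial. A tube meets only finitely many
of the hyperplanes on which (\ref{Phi}), (\ref{c}) or (\ref{ThJ}) is
singular for some term of (\ref{Psi}). At a fixed distance from them,
(\ref{bound}) and Stirling's formula give $\Psi[p]=O(e^{B|z|})$. The
hyperplanes have the form $\sum a_jz_j=\mathrm{const}$ with
$a_j\in\{0,\pm1\}$, so none is parallel to $d=(1,2,\dots,2^{n-1})$. For
each $z$ we can therefore choose $r\in[1,2]$ such that the circle
$z+re^{i\theta}d$ keeps from them a distance independent of $z$. The
maximum principle extends the bound to the whole tube. This proves (C).

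\section{Form Factors}

By section 2.4 and (C), the general solution of (\ref{ax1}) and
(\ref{ax2}) is
\begin{equation}
F_n=\sum_Jp_n(z^J)\,\mathcal F_J(z),\qquad\mathcal F_J=M_n\Theta_J,
\label{gen}
\end{equation}
with $D_np_n$ entire, symmetric and periodic. It remains to impose
(\ref{ax3}).

\subsection{The annihilation pole}

The hyperplane $\Pi$ is not a mirror, so each $\mathcal F_J$ can be
restricted to it. On $\Pi$ we write $z_1=u+\hf$, $z_2=u$ and
$z'=(z_3,\dots,z_n)$. Put
$$
\mathcal J_1=\{J:1\in J,\ 2\notin J\},\qquad
\mathcal J_2=\{J:1\notin J,\ 2\in J\}.
$$
We claim that for $J=\{1\}\cup J'\in\mathcal J_1$
\begin{equation}
\mathcal F_J\big|_\Pi=\kappa\,\chi(u|z'^{J'})\;
C\otimes\mathcal F^{(n-2)}_{J'}(z'), \label{key}
\end{equation}
where
$$
\kappa=2^{3/4}\pi G(\hf)^2,\qquad
\chi(u|z')=\prod_{j\ge3}\frac{\sin\pi(u-z_j)\cos\pi(u+z_j)}{\pi^2}.
$$
The steps of (\ref{ThJ}) with $j\ge3$ act only on the last $n-2$
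particles, and they leave $M_n/M_{n-2}$ unchanged. It is thus enough to
treat
$$
\Theta_{\{1\}}=R_1(z_2-z_1)\cdots R_{n-1}(z_n-z_1)R_n(-z_1)\,
\Theta(z_2,\dots,z_n,-z_1).
$$
The first matrix combines with one factor of $c$ to give
$$
\lim_{\delta\to-1/2}R_1(\delta)\frac{\Gamma(\delta)}{\Gamma(\delta+\hf)}
=-\sqrt\pi\,(1-P_{12}).
$$
This kills $v_-\otimes v_-$ and sends $v_-\otimes v_+$ to $\sqrt\pi\,C$.
The other matrices, applied to $\Omega$, produce
$v_-\otimes v_+\otimes v_-^{\otimes(n-2)}$ with the coefficient
$$
\frac{-z_1}{\nu-z_1}\prod_{j\ge3}\frac{z_j-z_1}{z_j-z_1+\hf},
$$
and all their other terms begin with $v_-\otimes v_-$. The leading
exponent on $\Pi$ is $\lambda(z)+2z_1=\lambda^{(n-2)}(z')$. At a generic
point of $\Pi$ no eigenvalue of $L_0$ exceeds it by a positive integer.
By (\ref{red}) and uniqueness we conclude that
\begin{equation*}
\begin{split}
\Theta_{\{1\}}\big|_\Pi={}&
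\frac{\sqrt\pi\,\Gamma(u)\Gamma(\hf+u)\Gamma(-u)\Gamma(\hf-u)}
{\Gamma(\nu+u)\Gamma(\nu+\hf-u)\Gamma(\nu'-u)\Gamma(\nu'+\hf+u)}\\
&\times\prod_{j\ge3}
\frac{\Gamma(z_j+u)\Gamma(z_j-u+\hf)}{\Gamma(z_j+u+\hf)\Gamma(z_j-u+1)}
\;C\otimes\Theta^{(n-2)}(z').
\end{split}
\end{equation*}
On the other hand (\ref{zz}) gives
$$
\frac{M_n}{M_{n-2}}\Big|_\Pi=\frac{M_2(u+\hf,u)}
{\prod_{j\ge3}\Gamma(u-z_j)\Gamma(\hf-u+z_j)\Gamma(u+z_j)\Gamma(\hf-u-z_j)}.
$$
Multiply the two expressions and insert (\ref{M2}). The boundary
parameters cancel. Euler's reflection formula and
$\Gamma(u)\Gamma(\hf+u)\Gamma(-u)\Gamma(\hf-u)=4\pi\Gamma(2u)\Gamma(-2u)$
then yield (\ref{key}).

At a generic point of $\Pi$ the $\mathcal F_J$ remain linearly
independent, because their leading exponents $\lambda+2z_J$ are distinct
and their leading coefficients are not zero. For $J\in\mathcal J_1$ the
latter follows from (\ref{key}). For the other $J$ the argument
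$z_2-z_1$ does not occur, and $c(z^J)$ and the matrices in (\ref{ThJ})
are finite and invertible.

Next consider $\iota=s_0\,s_2\cdots s_{n-1}s_ns_{n-1}\cdots s_2$, so that
$\iota z=(1-z_1,-z_2,z')$. It preserves $\Pi$ and reverses the sign of
$z_1-z_2-\hf$. By the definition of $U$,
\begin{equation}
U(z)\,\mathcal F_J(\iota z)=M_n\,(\iota*\Theta_J)
=\mathcal F_{\bar J}(z),\qquad
p_n((\iota z)^J)=p_n(z^{\bar J}), \label{iota}
\end{equation}
where $\bar J$ is the symmetric difference of $J$ and $\{1,2\}$. The map
$J\mapsto\bar J$ exchanges $\mathcal J_1$ and $\mathcal J_2$.

We can now compare the two sides of (\ref{ax3}) in the basis
$\mathcal F_J|_\Pi$. By (\ref{key}) the term $C\otimes F_{n-2}$ involves
only $\mathcal J_1$. By (\ref{iota}) the term $U\,C\otimes F_{n-2}$
involves only $\mathcal J_2$. Hence (\ref{ax3}) splits into three parts.

The part outside $\mathcal J_1\cup\mathcal J_2$ says that $p_n$ has no
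pole on $z_1-z_2=\hf$. By symmetry and periodicity this means
\begin{equation}
p_n\ \text{ has no pole on }\ z_i-z_j\in\hf+\Z. \label{c1}
\end{equation}
The part in $\mathcal J_1$ is the equation
\begin{equation}
\kappa\,\chi(z_2|z')\Res_{\beta_1=\beta_2+\pi i}p_n(-z_1,z_2,z')
=g\,p_{n-2}(z'), \label{c2}
\end{equation}
together with its images under $z'\to z'^{J'}$, which follow from it.
The part in $\mathcal J_2$ is a consequence of the part in
$\mathcal J_1$. Indeed, if $\mathcal R(z)$ is the residue of the terms
of (\ref{gen}) in $\mathcal J_1$, then by (\ref{iota}) the residue of
those in $\mathcal J_2$ is $-U(z)\mathcal R(\iota z)$. So (\ref{ax3}) is
equivalent to (\ref{c1}) and (\ref{c2}).

\subsection{The general solution}

Let us use the variables $t_j=ie^{\beta_j}$. Up to a monomial and a
constant, $D_n=\prod_{i<j}(t_i+t_j)(1-t_it_j)$. Condition (\ref{c1})
removes the poles at $t_i=-t_j$. Hence
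\begin{equation}
p_n=N_n\frac{(t_1\cdots t_n)^{\lfloor n/2\rfloor}\,Q_n(t_1,\dots,t_n)}
{\prod_{i<j}(1-t_it_j)},
\end{equation}
with $Q_n$ symmetric and holomorphic on $(\C^\times)^n$. We choose the
constants as
$$
N_0=N_1=1,\qquad N_n=(2\pi)^{2n-4}g\kappa^{-1}N_{n-2}.
$$
In $p_n(-z_1,z_2,z')$ the singular factor is
$1/(1+e^{\beta_2-\beta_1})$. Its residue is $1$, and at the pole the
first $t$-variable equals $t_2^{-1}$. Moreover
$$
\chi(z_2|z')=\prod_{j\ge3}
\frac{(1-t_2^{-1}t_j)(1-t_2t_j)}{4\pi^2t_j}.
$$
Therefore (\ref{c2}) becomes
\begin{equation}
Q_n(t^{-1},t,t_3,\dots,t_n)=Q_{n-2}(t_3,\dots,t_n). \label{rec}
\end{equation}
Together with (C), this proves our main result.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $\re\nu>0$, $\re\nu'>0$ and
$\mathrm{tr}\,\sigma\sigma'\ne\pm2$, and fix $x$ on the universal cover
as in (\ref{normal}). The formula
\begin{equation}
F_n=N_nM_n(z)\sum_{J\subset\{1,\dots,n\}}
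\left[\frac{(t_1\cdots t_n)^{\lfloor n/2\rfloor}\,Q_n(t)}
{\prod_{i<j}(1-t_it_j)}\right]_{t_j\to-1/t_j\ (j\in J)}\Theta_J(x|z),
\label{main}
\end{equation}
with $\Theta_J$ given by (\ref{Phi}), (\ref{c}) and (\ref{ThJ}), is a
bijection from the sequences of symmetric holomorphic functions $Q_n$ on
$(\C^\times)^n$ satisfying (\ref{rec}) onto the solutions of
(\ref{ax1})--(\ref{ax3}). The function $D_nF_n/M_n$ has exponential
growth if and only if $Q_n$ is a Laurent polynomial.}

\medskip
The simplest solution is $Q_n=1$. The recursion (\ref{rec}) also occurs
for the supercharacters of the periplectic Lie superalgebra \cite{IRS}.
It can be solved explicitly. Let $q$ be a symmetric holomorphic function
on $(\C^\times)^m$. For $n\in m+2\Z_{\ge0}$ put
\begin{equation}
Q^q_n=\sum_{\substack{I\subset\{1,\dots,n\}\\|I|=m}}q((t_i)_{i\in I})
\prod_{\substack{i,j\in I\\i<j}}(1-t_it_j)
\prod_{\substack{i\in I\\j\notin I}}\frac{1-t_it_j}{t_i-t_j},
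\label{basis}
\end{equation}
and $Q_n^q=0$ for other $n$. This is symmetric with at most simple poles
at $t_i=t_j$, so it is holomorphic. At $t_1t_2=1$ the terms with
$1\in I$ or $2\in I$ vanish. In the other terms
$(1-t_it_1)(1-t_it_2)=(t_i-t_1)(t_i-t_2)$. Hence (\ref{rec}) holds.

Conversely, the first nonzero member $Q_m$ of a sequence satisfying
(\ref{rec}) is divisible by $\prod_{i<j}(1-t_it_j)$. It equals $Q^q_m$
for a unique $q$. By successive subtraction, every sequence is uniquely
$\sum_{m\ge0}Q^{q_m}$, a finite sum for each $n$. \emph{The solutions
are thus freely parametrized by one symmetric function $q_m$ for each
$m\ge0$}, and those of exponential growth by symmetric Laurent
polynomials. In particular a solution given for $n\le N$ extends to all
$n$.

\subsection{The diagonal limit}

Let $x_*=\pm1$, so that $\sigma'=-x_*\sigma$. The case of \cite{FKQ} is
$x_*=-1$, $\nu'=\nu$. At $x_*$ the equations commute with $\Sigma$, and
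it suffices to consider solutions with $\Sigma F_n=mF_n$ for a fixed
integer $m$.

Put $y=x-x_*$ and $\Delta=\{|y|<1\}$. The operator
$\nabla=(y/x)(x\partial_x-L)$ has holomorphic coefficients on $\Delta$,
and
\begin{equation}
\nabla=y\partial_y-A+O(y),\qquad
A=x_*H(x_*)=\tfrac14\Sigma^2+(\nu+x_*\nu')\Sigma.
\end{equation}
The matrix $A$ is diagonalizable and independent of $z$. A solution of
$\nabla\Psi=0$ which is entire in $z$ is therefore a finite sum of
convergent series
\begin{equation}
y^b(u_0+yu_1+y^2u_2+\cdots),\qquad Au_0=bu_0, \label{frob}
\end{equation}
with exponents $b$ distinct modulo $\Z$. The $u_j$ are entire in $z$ and
polynomial in $\log y$, and $u_0$ contains no logarithm. If the solution
is invariant, so is each series, and $u_0$ is invariant at $x_*$. We
need the converse, also when eigenvalues of $A$ differ by integers, as
they do for $x_*=-1$, $\nu'=\nu$.

\medskip\noindent
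{\bf(D)} \emph{Let $u_0$ be entire and invariant at $x_*$, with
$Au_0=bu_0$. Then it is the leading coefficient of an entire invariant
solution (\ref{frob}).}

\medskip
Let $\mathcal M$ be the space of holomorphic functions on
$\C^n\times\Delta$ which are invariant for each $x$. We first show that
every entire invariant function at $x_*$ is the value at $y=0$ of an
element of $\mathcal M$. The elementary symmetric functions of the
$\cosh\beta_j$ identify $\C^n/W$ with $\C^n$. Invariant holomorphic
functions form a sheaf $\mathcal S$ on the Stein manifold
$(\C^n/W)\times\Delta$. Take $z_0\in\mathcal A$, its finite stabilizer
$W_0$, and a small ball $\mathcal B$ around it. All $T_w$ are
holomorphic on $\mathcal B\times\Delta$. By (\ref{Tw}), the sections of
$\mathcal S$ over $(\mathcal B/W_0)\times\Delta$ are exactly the
$W_0$-invariant holomorphic functions on $\mathcal B\times\Delta$.

Averaging over $W_0$ shows two things. First, $\mathcal S$ is locally a
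direct summand of the direct image of a free sheaf under a finite map,
so it is coherent. Second, an invariant function at $y=0$ extends
locally to a section of $\mathcal S$. Two local extensions differ by a
section of $y\mathcal S\simeq\mathcal S$. By Cartan's Theorem B a
coherent sheaf on a Stein manifold has $H^1=0$ \cite{GR}. So a global
extension exists.

Now put $\ell=\log y$. Since $\nabla$ commutes with $W$, it preserves
$y^{b+j}\mathcal M[\ell]$, and it acts on leading coefficients by
$b+j-A+\partial_\ell$. This operator is surjective on polynomials in
$\ell$ whose coefficients are entire and invariant at $x_*$, as one sees
on each eigenspace of $A$. Start from $y^b$ times an extension of $u_0$,
and correct it order by order. For any $N$ we obtain
$\Psi'\in y^b\mathcal M[\ell]$ with leading coefficient $u_0$ and
$\nabla\Psi'\in y^{b+N}\mathcal M[\ell]$. Take $N\ge1$ such that no
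$b+j$ with $j\ge N$ is an eigenvalue of $A$. The Frobenius recursion
then gives a unique series $\Psi''$ of order $y^{b+N}$ with
$\nabla\Psi''=-\nabla\Psi'$. It converges and is entire in $z$, and it
is invariant by uniqueness. The sum $\Psi'+\Psi''$ proves (D).

\medskip\noindent
{\bf Theorem 2.} \emph{Let $\re\nu>0$ and $\re\nu'>0$. Let $(F^*_n)$ be
a solution of (\ref{ax1})--(\ref{ax3}) at $x_*=\pm1$ with
$\Sigma F^*_n=mF^*_n$, and put $a=m^2/4+(\nu+x_*\nu')m$. There is a
sequence $(Q_n)$ satisfying (\ref{rec}) such that the functions
(\ref{main}) obey
\begin{equation}
F_n^*=\lim_{x\to x_*}(x-x_*)^{-a}F_n(x)\qquad\text{for all }n,
\label{lim}
\end{equation}
the limit being taken along a ray.}

\medskip
We construct $F_n(x)$ by induction on $n$, as a series with exponents in
$a+\Z_{\ge0}$ whose term of order $y^a$ is $y^aF_n^*$. The case $n=0$ is
trivial, and $n=1$ is (D). Given $Q_{n-2},Q_{n-4},\dots$, choose any
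$Q_n$ satisfying (\ref{rec}), and expand $D_nF_n/M_n$ as in
(\ref{frob}). Keep only the series with $b\in a+\Z$. Equations
(\ref{ax1})--(\ref{ax3}) still hold, because their matrices are
holomorphic in $y$.

Let $y^bM_nv$ be the leading term of $F_n$. If $b-a<0$, then (\ref{ax3})
shows that $v$ has no pole on $\Pi$. By (B) it is entire, and by (D) we
can remove it without changing the residue. After finitely many steps
$F_n=y^a(M_nv+\cdots)$ with $Av=av$, where $v$ may vanish. Now $M_nv$
and $F_n^*$ have the same residue on $\Pi$. So $F_n^*/M_n-v$ is entire
by (B), and we add the solution which (D) attaches to it. The result
satisfies (\ref{ode}) and (\ref{ax1})--(\ref{ax3}). By sections 4.1 and
4.2 it has the form (\ref{main}) at one value of $x$, with a new $Q_n$
satisfying (\ref{rec}). By (\ref{ode}) the same $Q_n$ serves for all
$x$. This completes the proof.

For equal reflection matrices the statement is particularly simple.
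There $A=\Sigma^2/4$, whose eigenvalues for even $n$ are squares of
integers. Hence the even part of (\ref{main}) has a finite limit at
$x=-1$ for every $(Q_n)$, and the limit is a solution with $\Sigma=0$.
By Theorem 2, \emph{these limits are precisely the neutral solutions
for the model of \cite{FKQ}.}

\medskip
Theorems 1 and 2 cover every pair of Hermitian $\sigma,\sigma'$. We have
not treated the non-Hermitian pairs with
$\mathrm{tr}\,\sigma\sigma'=\pm2$ and $\sigma'\neq\pm\sigma$, nor
parameters outside (\ref{range}), where boundary bound states can
require further equations. Our results classify the solutions of the
form factor equations. They do not identify the $Q_n$ belonging to a
prescribed field, such as those generated by the operators
$\Lambda_m(\alpha)$ of \cite{L,FKQ}. This identification and the
convergence of the spectral series for correlation functions remain to
be studied.

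\end{document}
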